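\documentclass[12pt]{amsart}
\usepackage[hmargin=0.8in,height=8.6in]{geometry}
\usepackage{amssymb,amsthm,mathtools,times}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assump}{Assumption}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\diff}{{\rm d}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{On the cost of periodic dividend decisions for general L\'evy models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the value that is lost in de Finetti's problem with capital injection when dividends can be paid only at the epochs of a renewal process with small mean spacing $h$. For a L\'evy surplus with jumps of both signs and arbitrary path variation, we identify the loss up to $o(h)$. The dates enter only through the second moment of their spacing, so that Poisson dates cost twice as much as equally spaced ones. We also find the correction to the optimal barrier when there is a Gaussian component. In the Cram\'er--Lundberg model the loss is of order $h^2$, and the factor two becomes twelve.\\
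\noindent {\small AMS 2020 Subject Classifications: 60G51, 93E20, 91G05\\
\textbf{Keywords:} periodic dividends, capital injection, L\'evy processes, renewal decision times, continuity correction, creeping.}
\end{abstract}

\maketitle

\section{Introduction}
This paper is about the bail-out form of de Finetti's dividend problem. A company whose surplus follows a L\'evy process pays dividends, raises capital at a proportional cost in order to stay solvent, and maximises the expected net present value (NPV) of the two flows. In the \emph{classical} version, dividends may be paid at any time. In the \emph{periodic} version, they may be paid only on prescribed dates. We determine how much value separates the two versions. The L\'evy process may jump in both directions. The dates may form any renewal process whose spacings have finite variance, so fixed periods and Poisson arrivals are both included.

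On the one hand, the shape of an optimal strategy is now understood. In the classical version it is a double barrier strategy; see Avram et al.\ \cite{APP} for spectrally negative processes and Noba \cite{Nob21} for two-sided jumps. With Poisson dates, a periodic barrier is optimal by P\'erez and Yamazaki \cite{PY} and Noba et al.\ \cite{NPYY} for one-sided jumps, and by Mata, Noba and P\'erez \cite{MNP} for two-sided jumps under a smoothness hypothesis. Noba \cite{Nob26} recently removed that hypothesis, allowed renewal dates and Markov modulation, and studied the limit as the dates become dense.

On the other hand, these results do not say what the periodic constraint costs, or how far it moves the barrier. Nor do they say whether Poisson dates are a faithful substitute for the equally spaced dates used in practice. Poisson and Erlang dates were adopted, for instance by Albrecher et al.\ \cite{ACT} and Avanzi et al.\ \cite{ACWW}, because they lead to tractable formulas. We are not aware of a sharp rate of convergence for a general L\'evy surplus, or for fixed dates in any dividend model with jumps.

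Our main result, Theorem \ref{main}, answers these questions. Let the spacings be distributed as $h\xi$ with $\E\xi=1$, let $q$ be the discount rate, and let $v$ and $v_h$ be the classical and periodic values. Write $a^*$ for the optimal classical barrier, $L^*$ for the corresponding dividend process, and $L^{*,c}$ for its continuous part. Then, for $0\le x\le a^*$,
\begin{equation}\label{intro}
v(x)-v_h(x)=\frac{qh\,\E\xi^2}{2}\;\E_x\Big[\sum_{t>0}e^{-qt}\big(\Delta L^*(t)-\Theta\big)^++\frac12\,\p(\Theta=0)\int_0^\infty e^{-qt}\diff L^{*,c}(t)\Big]+o(h).
\end{equation}
Here $\Theta$ is independent of the surplus and has the discounted law of the first capital injection of the classical strategy started at $a^*$. Thus equal spacing is the best choice to first order, and Poisson dates overstate its cost by a factor of exactly two. The Poisson model reproduces the value for a fixed period $h$ up to $o(h)$ once its rate is set to $2/h$. The second term in \eqref{intro} is non-zero precisely when the Gaussian coefficient $\sigma$ is positive. In that case the optimal barrier is $a^*-\rho\sigma\sqrt h+o(\sqrt h)$, with a constant $\rho$ that depends only on $\xi$. In the Cram\'er--Lundberg model both terms vanish, and Theorem \ref{CL} gives the exact $h^2$ term.

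For diffusions, corrections of this kind have a long history. The constant $\rho$ goes back to Chernoff \cite{Che} and Siegmund \cite{Sie79}; see also Broadie et al.\ \cite{BGK} and Lai et al.\ \cite{LYA}. The closest work is that of Dupuis and Wang \cite{DW02,DW05}, who obtained the rates $h$ and $\sqrt h$ for perpetual stopping problems of diffusions with Poisson and with fixed dates. Howison \cite{How} derived formal expansions for Bermudan options. For L\'evy processes, Ivanovs \cite{Iva} found the discretisation error of the supremum when the process has a small-time scaling limit, and Albrecher and Ivanovs \cite{AI} related exit problems under Poisson and continuous observation. In our setting the value function need not be smooth, and no scaling limit need exist.

Our proof splits the control problem into one switching problem for each level of the surplus, an idea for which we refer to Guo and Tomecek \cite{GT}. The loss at each level is then expressed exactly through the drawdown process, by the duality of Siegmund \cite{Sie76}. This representation shows that waiting at the barrier has a positive marginal cost only if the process creeps downwards. Continuous dividends require it to creep upwards, and only processes with a Gaussian part do both. This is why the Brownian scaling limit is the only one we need.

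Two matters are not settled here. We exclude the degenerate parameters described in Remark \ref{rem:ass}. Also, when the first-order term vanishes, we find the exact order only in the Cram\'er--Lundberg model.

The paper is arranged as follows. Section \ref{sec:prelim} sets up the problem. Section \ref{sec:classical} studies the classical solution near its barrier, and Section \ref{sec:levels} decomposes the loss over levels. In Section \ref{sec:candidate} we select the corrected barrier, and in Section \ref{sec:verif} we state and prove the main result. Two proofs are deferred to the Appendix.

\section{Preliminaries}\label{sec:prelim}
\subsection{L\'evy processes}
Let $X=(X(t):t\ge0)$ be a L\'evy process with Gaussian coefficient $\sigma\ge0$ and L\'evy measure $\nu$. Under $\p_x$ it starts at $x$, and $\p=\p_0$. As in \cite{MNP}, we assume the following.
\begin{assump}\label{A1}
$\E|X(1)|<\infty$, and $X$ is not a driftless compound Poisson process.
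\end{assump}
Fix $q>0$ and an independent exponential time $\ee$ with rate $q$. Let $\overline X$ and $\underline X$ be the running supremum and infimum, and let $\tau_z^+$ and $\tau_z^-$ be the first passage times into $(z,\infty)$ and $(-\infty,z)$. Under $\p$ we define the drawdown process and its maximum,
\[
Z:=\overline X-X,\qquad M:=\sup_{t\le\ee}Z(t).
\]
We use the following standard facts; see \cite[Chapters I, III and VI]{Ber}, \cite[Chapters 5--7]{Kyp} and \cite[Chapter 6]{Don}.
\begin{enumerate}
\item[(F1)] The pairs $(X(\ee),Z(\ee))$ and $(X(\ee),-\underline X(\ee))$ have the same law. The law of $Z(\ee)$ has no atom in $(0,\infty)$, because it is infinitely divisible on $[0,\infty)$ with no drift and an atomless L\'evy measure. It has an atom at $0$ only if $0$ is irregular for $(-\infty,0)$.
\item[(F2)] Put $p(z):=\E[e^{-q\tau_z^+};X(\tau_z^+)=z]$. The process \emph{creeps upwards} if $p(z)>0$ for some $z>0$. In that case $p$ is positive and continuous on $(0,\infty)$, and $p(0+)=1$. It creeps downwards if $-X$ creeps upwards. It creeps in both directions if and only if $\sigma>0$.
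\item[(F3)] As $t\downarrow0$, $t^{-1}\p(X(t)\in\cdot)\to\nu$ vaguely on $\R\setminus\{0\}$. As $h\downarrow 0$, the process $(X(ht)/\sqrt h:t\ge0)$ converges in law to $\sigma B$, where $B$ is a standard Brownian motion.
\end{enumerate}

\subsection{The optimal periodic dividend problem with classical capital injection}
Fix $\beta>1$. A strategy $\pi=(L,R)$ consists of non-decreasing, right-continuous, adapted processes with $L(0-)=R(0-)=0$. It is admissible if $U:=X-L+R\ge0$ and $\E_x\int_{[0,\infty)}e^{-qt}\diff R(t)<\infty$. Its expected NPV is
\[
v_\pi(x):=\E_x\Big[\int_{[0,\infty)}e^{-qt}\big(\diff L(t)-\beta\,\diff R(t)\big)\Big],\qquad x\ge0 .
\]
The classical value $v(x)$ is the supremum of $v_\pi(x)$ over admissible strategies adapted to $X$.

The \emph{dates} are $T_i:=h(\xi_1+\dots+\xi_i)$, $i\ge1$, where $h>0$ and the $\xi_i$ are independent copies of a random variable $\xi$, independent of $X$.
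\begin{assump}\label{A2}
$\xi>0$, $\E\xi=1$ and $\E\xi^2<\infty$.
\end{assump}
The periodic value $v_h(x)$ is the supremum of $v_\pi(x)$ over admissible strategies, adapted to $X$ and the past dates, for which $L$ increases only by jumps at dates. Exponential $\xi$ gives the problem of \cite{MNP} with rate $1/h$, and $\xi\equiv1$ gives fixed periods. Almost surely, $X$ is continuous at every date.

\subsection{Periodic-classical barrier strategies}
Let $B_i\ge0$ be random variables, with $B_i$ known at time $T_i$. The \emph{periodic strategy with barriers $(B_i)$} pays $(U(T_i-)-B_i)^+$ at $T_i$ and injects the least capital that keeps $U\ge0$. If $B_i\equiv b$, we call it $\pi^{h,b}$. We rely on the following result of Noba \cite[Section 3]{Nob26}, applied with a one-point modulator. For Poisson dates see also \cite[Theorem 5.1]{MNP}.
\begin{theorem}\label{known}
For each $h>0$ there is $a_h\in[0,\infty)$ such that $v_h=v_{\pi^{h,a_h}}$ on $[0,\infty)$.
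\end{theorem}
Any such choice of $a_h$ may be used below. Following \cite{Nob21}, define
\[
a^*:=\inf\{b\ge0:\ \beta\,\p(M>b)\le1\}.
\]
Let $\pi^*=(L^*,R^*)$ be the classical double barrier strategy, which reflects the surplus $U^*$ at $0$ and at $a^*$. Under Assumption \ref{A1}, all these strategies have finite expected discounted dividends and injections \cite{Nob21,Nob26}. Our last assumption is the smooth fit equation.
\begin{assump}\label{A3}
$a^*>0$ and $\beta\,\p(M>a^*)=1$.
\end{assump}
\begin{remark}\label{rem:ass}
We have $a^*=0$ only if $X$ is a subordinator minus a compound Poisson process of rate at most $q/(\beta-1)$. If $a^*>0$, the equation holds unless $M$ has an atom at $a^*$. By quasi-left-continuity, an atom requires $Z$ to reach $a^*$ exactly and not to exceed it immediately. This is impossible if $0$ is regular for $(-\infty,0)$. In the irregular case $X$ reaches new minima only by jumps, so an atom of $M$ requires an atom of $\nu$ in $(-\infty,0)$. In particular, Assumption \ref{A3} holds for every process of unbounded variation.
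\end{remark}
From now on we write $a$ for $a^*$. The letter $C$ denotes finite constants that do not depend on $h$, and $h$ is taken small when needed.

\section{Behaviour of the classical solution near its barrier}\label{sec:classical}
Let $\zeta:=\inf\{t\ge0:Z(t)>a\}$, so that $\{M>a\}=\{\zeta<\ee\}$ a.s. For $x\in\R$ define
\begin{equation}\label{Df}
D(x):=\beta\,\p\big(Z(\ee)>x,\ M\le a\big),\qquad f(x):=q\beta\,\p\big(\zeta<\ee,\ Z(\zeta)\le x\big).
\end{equation}
We shall see that $D(x)$ is the cost of paying out a unit of surplus at position $x$, and $f(x)$ is the cost per unit time of retaining it there. The function $f$ is non-decreasing and right-continuous, and it vanishes on $(-\infty,a)$. By Assumption \ref{A3}, $f(a+z)=q\,\p(\Theta\le z)$, where $\Theta$ has the conditional law of $Z(\zeta)-a$ given $\zeta<\ee$. Put
\[
k(z):=\int_0^zf(a+s)\,\diff s=q\,\E(z-\Theta)^+,\qquad z\ge0.
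\]

\begin{proposition}\label{prop:D}
\begin{enumerate}
\item[(i)] For $x\ge0$,
\begin{equation}\label{rep}
1+D(x)=\E_x\Big[\beta e^{-q\tau_0^-}+\int_0^{\tau_0^-}e^{-qt}f(X(t))\,\diff t\Big].
\end{equation}
\item[(ii)] For $x\ge a$, $\ \int D(x+z)\,\nu(\diff z)=q-f(x)$.
\item[(iii)] $D$ is non-increasing, right-continuous, and continuous on $(0,\infty)$. It equals $\beta-1$ on $(-\infty,0)$, is strictly positive on $(-\infty,a)$, and vanishes on $[a,\infty)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Since $\beta\,\p(M\le a)=\beta-1$,
\[
1+D(x)=\beta\,\p(Z(\ee)>x)+\beta\,\p(Z(\ee)\le x,\ \zeta<\ee).
\]
By (F1), the first term is $\beta\,\E_xe^{-q\tau_0^-}$. The drawdown process started at $z\ge0$ is $\max\{z-X,Z\}$. Again by (F1), it is at most $x$ at time $\ee$ with probability
\[
\p\big(x+X(\ee)\ge z,\ x+\underline X(\ee)\ge0\big)=q\,\E_x\int_0^{\tau_0^-}e^{-qt}1_{\{X(t)\ge z\}}\diff t .
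\]
Apply the strong Markov property at $\zeta$ and integrate over $z=Z(\zeta)$ to get \eqref{rep}.

(ii) For measurable $g\ge0$ we have
\begin{equation}\label{occ}
\beta\,\E[g(Z(\ee));M\le a]=q\beta\,\E\int_0^\zeta e^{-qt}g(Z(t))\,\diff t.
\end{equation}
Take $g(w)=\nu((-\infty,w-x))$. The left side becomes $\int D(x+z)\nu(\diff z)$. By the compensation formula, the right side becomes $q\beta\,\p(\zeta<\ee,Z(\zeta)>x)=q-f(x)$.

(iii) Only the strict positivity does not follow at once from \eqref{Df} and (F1). For $0<\varepsilon<a$, the minimality of $a^*$ gives $\p(a-\varepsilon<M\le a)>0$. On this event $Z$ spends a positive time in $(a-\varepsilon,a]$ before $\zeta$, by right-continuity. Hence $D(a-\varepsilon)>0$ by \eqref{occ}.
\end{proof}

The next estimate controls a short delay. For $x\ge a$ and $\delta,t\ge0$, put
\[
A^\delta_x(t):=\E_x\Big[\int_0^{t\wedge\tau_0^-}e^{-qs}f(X(s))\,\diff s+e^{-qt}\big(D(X(t))\wedge\delta\big)1_{\{t<\tau_0^-\}}\Big].
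\]
\begin{lemma}\label{lem:A}
We have
\begin{equation}\label{Abound}
0\le A_x^\delta(t)\le1-e^{-qt}\Big(1+\E_x\big(D(X(t))-\delta\big)^+\Big)\le qt .
\end{equation}
Moreover, $\limsup_{t\downarrow0}A_x^\delta(t)/t\le f(x)+\omega(\delta)$, where $\omega(\delta):=\int(D(a+z)\wedge\delta)\,\nu(\diff z)$ tends to $0$ as $\delta\downarrow0$.
\end{lemma}
\begin{proof}
As $D(x)=0$, \eqref{rep} and the Markov property give
\[
1=\E_x\Big[\int_0^{t\wedge\tau_0^-}e^{-qs}f(X(s))\,\diff s+e^{-qt}\big(1+D(X(t))\big)1_{\{t<\tau_0^-\}}+\beta e^{-q\tau_0^-}1_{\{\tau_0^-\le t\}}\Big].
\]
Since $D=D\wedge\delta+(D-\delta)^+$ and $\beta\ge1+D$, this implies \eqref{Abound}. The function $(D-\delta)^+$ is lower semicontinuous. So (F3) and Proposition \ref{prop:D}(ii) bound the upper limit by
\[
q-\int\big(D(x+z)-\delta\big)^+\nu(\diff z)=f(x)+\int\big(D(x+z)\wedge\delta\big)\,\nu(\diff z)\le f(x)+\omega(\delta).
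\]
Finally, $\omega(\delta)\to0$ by dominated convergence, because $\int D(a+z)\nu(\diff z)\le q$.
\end{proof}

\begin{lemma}\label{lem:creep}
If $f(a)>0$, then $X$ creeps downwards. If $\sigma>0$, then $f(a)>0$.
\end{lemma}
\begin{proof}
Recall that $f(a)=q\beta\,\p(\zeta<\ee,Z(\zeta)=a)$. On $\{Z(\zeta)=a\}$, the process $X$ goes below $X(\zeta)$ immediately after $\zeta$. So $f(a)>0$ implies that $0$ is regular for $(-\infty,0)$. Then $Z<a$ before $\zeta$. Also $Z(\ee)$ has no atoms, so by the compensation formula $Z$ never jumps exactly onto $a$. With positive probability, therefore, $Z$ reaches $a$ continuously at $\zeta$. On this event $\overline X$ is constant on $[r,\zeta]$ for some rational $r<\zeta$. The Markov property at $r$ shows that $X$ creeps downwards.

Now let $\sigma>0$, and let $\eta$ be the first passage time of $Z$ above $a-\varepsilon$. By Proposition \ref{prop:D}(iii), $\p(\eta<\zeta\wedge\ee)>0$, and $a-\varepsilon\le Z(\eta)<a$ on this event. If $\varepsilon$ is small, (F2) shows that, with positive probability, $X$ then creeps down by $a-Z(\eta)$ before $\ee$ and before $Z$ returns to $0$. Hence $f(a)>0$.
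\end{proof}

The following lemma is proved in Appendix \ref{app:A}.
\begin{lemma}\label{lem:quad}
If $\sigma>0$, then $D(a-z)\sim f(a)z^2/\sigma^2$ as $z\downarrow0$.
\end{lemma}

\section{Decomposition of the loss over levels}\label{sec:levels}
For a strategy put $\Lambda:=L-R$, so that $U=X-\Lambda$. We say that a level $y\in\R$ is \emph{paid} at time $t$ if $y<\Lambda(t)$, and \emph{retained} otherwise. Initially the paid levels are the negative ones. Write $X^y:=X-y$.

Under the periodic strategy with barriers $(B_i)$, and with $T_0:=0$,
\[
\Lambda(t)=\Lambda(T_i)\wedge\inf_{[T_i,t]}X\quad(T_i\le t<T_{i+1}),\qquad \Lambda(T_i)=\Lambda(T_i-)\vee\big(X(T_i)-B_i\big)\quad(i\ge1).
\]
Under $\pi^*$, the process $\Lambda$ stays in $[X-a,X]$ and moves only when it is forced to. So almost every level evolves as follows.
\begin{itemize}
\item A paid level is \emph{recalled} at the next passage of $X^y$ below $0$.
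\item Under the periodic strategy, a retained level is paid at the next date $T_i$ with $X^y(T_i)>B_i$.
\item Under $\pi^*$, a retained level is paid at the next passage of $X^y$ above $a$.
\end{itemize}
In each case $L(t)$ and $R(t)$ are the integrals over $y$ of the numbers of payments and of recalls up to time $t$.

\begin{proposition}\label{prop:loss}
We have $v=v_{\pi^*}$. For every periodic strategy $\pi$ with barriers $(B_i)$ and every $x\ge0$,
\begin{equation}\label{loss}
v(x)-v_\pi(x)=\int_\R\E_x\Big[\int_0^\infty e^{-qt}f(X^y(t))1_{\{y\text{ is retained at }t\}}\diff t+\sum_{s}e^{-qs}D(X^y(s))\Big]\diff y,
\end{equation}
where the sum runs over the payment times of the level $y$.
\end{proposition}
\begin{proof}
Fix $y$. Let $s$ be its $j$-th payment time and let $s'$ be the recall that follows. By \eqref{rep} and the strong Markov property,
\[
\E_x\big[e^{-qs}-\beta e^{-qs'}\big]=\E_x\Big[\int_s^{s'}e^{-qt}f(X^y(t))\,\diff t-e^{-qs}D(X^y(s))\Big].
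\]
If $y<0$, we apply \eqref{rep} in the same way to the first recall. Summing, the expected NPV generated by the level $y$ equals
\[
\E_x\int_0^\infty e^{-qt}f(X^y(t))\,\diff t-1_{\{y<0\}}\big(1+D(x-y)\big)
\]
minus the expectation in \eqref{loss}. This also holds for $\pi^*$. For $\pi^*$ the expectation in \eqref{loss} vanishes for a.e.\ $y$: payments occur where $X^y\ge a$, retention occurs where $X^y\le a$, and the time spent at $a$ is zero. Subtracting and integrating over $y$ gives \eqref{loss} with $v_{\pi^*}$ in place of $v$.

By Theorem \ref{known}, it follows that $v_h\le v_{\pi^*}$. Given any admissible classical strategy, postpone each dividend to the next date and keep $R$ unchanged. The result is admissible, and letting $h\downarrow0$ yields $v\le\liminf v_h\le v_{\pi^*}$. Hence $v=v_{\pi^*}$.
\end{proof}

Fix $x\ge0$. For a level $y$, let $\tau_0:=0$ if $y\ge0$, and let $\tau_0$ be the first passage time of $X^y$ below $0$ if $y<0$. For $n\ge1$ put
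\[
\theta_n:=\inf\{t\ge\tau_{n-1}:X^y(t)>a\},\qquad\tau_n:=\inf\{t\ge\theta_n:X^y(t)<0\}.
\]
These times depend only on $X$, and the $\theta_n$ are the payment times under $\pi^*$. We call $[\tau_{n-1},\tau_n)$ the $n$-th \emph{cycle}. Under each of our periodic strategies, the level is retained when a cycle starts.

Let $\Psi$ be the part of the random cost in \eqref{loss} that is incurred in this cycle. We regard $\Psi$ and $\theta=\theta_n$ as functions of the outcome, $y$ and $n$. Let $\Q$ be the product of $\p_x$, Lebesgue measure and counting measure, and put $\diff\mu:=e^{-q\theta}\diff\Q$. Then
\begin{equation}\label{lossQ}
v(x)-v_\pi(x)=\int\Psi\,\diff\Q .
\end{equation}
The measure $\mu$ is finite, since its mass is the expected NPV of the dividends of $\pi^*$. We split $\{\theta<\infty\}$ into the \emph{jump passages} $\cJ:=\{X^y(\theta)>a\}$ and the \emph{creeping passages} $\cK:=\{X^y(\theta)=a\}$, and we set
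\begin{equation}\label{Jl}
J(x):=k\big((x-a)^+\big)+\frac{\E\xi^2}{2}\,\E_x\sum_{t>0}e^{-qt}k(\Delta L^*(t)),\qquad\ell(x):=\E_x\int_0^\infty e^{-qt}\diff L^{*,c}(t).
\end{equation}

Let $V(t)$ be the time from $t$ to the first later date when $h=1$. The waiting time for general $h$ is $W_h(t):=hV(t/h)$, and we put $m_h(t):=\E V(t/h)$. Let $V_\infty$ have density $\p(\xi>\cdot)$ on $(0,\infty)$, so that $\E V_\infty=\E\xi^2/2$.

\begin{lemma}\label{lem:V}
Let $j=1$, or let $j=2$ and $\E\xi^3<\infty$. Then $(V(t)^j:t\ge0)$ is uniformly integrable. If $g$ is continuous with $|g(z)|\le C(1+z^j)$, and $\phi\in L^1(0,\infty)$, then
\[
\lim_{h\downarrow0}\int_0^\infty\phi(t)\,\E g(V(t/h))\,\diff t=\E g(V_\infty)\int_0^\infty\phi(t)\,\diff t.
\]
\end{lemma}
\begin{proof}
The renewal measure of unit intervals is bounded. So for non-decreasing $g\ge0$,
\[
\E g(V(t))\le C\sum_{i\ge0}\E[g(\xi);\xi>i]\le C\,\E[(1+\xi)g(\xi)],
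\]
which gives the first claim. The second holds for indicators of intervals by the renewal-reward theorem, and it extends to $L^1$ by density.
\end{proof}

\begin{lemma}\label{lem:pass}
\begin{enumerate}
\item[(i)] Almost everywhere on $\cJ$, the supremum of $X^y$ over $[\tau_{n-1},\theta)$ is less than $a$, and $f$ is continuous at $X^y(\theta)$.
\item[(ii)] $\mu(\cK)=\ell(x)$, and $f(a)\ell(x)>0$ if and only if $\sigma>0$.
\item[(iii)] $\int_{\cJ}f(X^y(\theta))\,m_h(\theta)\,\diff\mu\to J(x)$ as $h\downarrow0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) On $\cJ$, the time $\theta$ is $0$ or a jump time of $X$. If the supremum equals $a$, then $y+a=\sup_{[r,t)}X$ for a rational $r$ and a jump time $t$. For each path this excludes countably many $y$, and so do the discontinuities of $f$.

(ii) The jump passages at time $t$ are, up to a null set, the levels with $X^y(t)\in(a,a+\Delta L^*(t)]$. The remaining mass of $\mu$ is therefore $\ell(x)$. By the strong Markov property at $\tau_{n-1}$ and (F2), $\mu(\cK)>0$ if and only if $X$ creeps upwards. Now use Lemma \ref{lem:creep} and (F2).

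(iii) By the proof of (ii), the integral equals $\E_x\sum_{t\ge0}e^{-qt}k(\Delta L^*(t))m_h(t)$. The term $t=0$ is $k((x-a)^+)$, as $m_h(0)=1$. By the compensation formula, the rest is $\int_0^\infty\phi(t)m_h(t)\diff t$, where
\[
\phi(t)=e^{-qt}\,\E_x\int k\big((U^*(t)+z-a)^+\big)\nu(\diff z).
\]
This function is integrable because $k(z)\le qz$, so Lemma \ref{lem:V} applies.
\end{proof}

\begin{lemma}\label{lem:time}
Let $b_h\le a$ satisfy $\liminf_{h\downarrow0}\inf_{t\ge0}\p\big(X(W_h(t))>b_h-a\big)>0$. Starting from a date $T$, wait for $X^y$ to pass above $a$, and let $T^+$ be the first later date at which $X^y>b_h$. Given the past at $T$, the expected time spent by $X^y$ in $(a,\infty)$ during $[T,T^+]$ is at most $Ch$.
\end{lemma}
\begin{proof}
The passage time is independent of the spacings after $T$. So the expected wait from the passage to the next date is at most $Ch$, by Lemma \ref{lem:V}. At that date $X^y>b_h$ with probability bounded away from $0$. If this fails, we start afresh from that date. The expected number of attempts is bounded.
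\end{proof}

\section{Selection of a candidate corrected threshold}\label{sec:candidate}
When $\sigma>0$, the surplus near $a$ looks like a Brownian motion observed at the times $t_i:=\xi_1+\dots+\xi_i$. We solve this local problem first.

The random walk $B(t_i)$ is symmetric and has a continuous step law with variance one. Its first ladder height $H$ therefore has a finite mean, and
\begin{equation}\label{WH}
\big|1-\E e^{i\lambda H}\big|^2=1-\E e^{-\xi\lambda^2/2},\qquad\lambda\in\R;
\end{equation}
see \cite[Chapter XVIII]{Fel}. Let $O$ be the limiting overshoot of the walk, which has density $\p(H>\cdot)/\E H$.

For $c\in\R$ and $z<c\wedge0$, put $Y:=z+B$ and $N:=\min\{i\ge1:Y(t_i)>c\}$, and define
\[
G_c(z):=\E\Big[\int_0^{t_N}1_{\{Y(t)>0\}}\diff t+\big(Y(t_N)^-\big)^2\Big].
\]
For $c=\infty$ we put $G_c:=\infty$, which is the expected total time that $Y$ spends above $0$.

\begin{lemma}\label{lem:G}
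We have $\Var O=\E\xi^2/4$, and $G_c(z)\to\E(c+O)^2$ as $z\to-\infty$.
\end{lemma}
\begin{proof}
Since $\E e^{i\lambda O}=(\E e^{i\lambda H}-1)/(i\lambda\E H)$, identity \eqref{WH} gives $(\E H)^2=1/2$ and
\[
\big|\E e^{i\lambda O}\big|^2=\frac{2(1-\E e^{-\xi\lambda^2/2})}{\lambda^2}=1-\frac{\E\xi^2}{4}\lambda^2+o(\lambda^2).
\]
Hence $O$ has finite variance $\E\xi^2/4$, and $\E H^3<\infty$. By the key renewal theorem, the overshoot $Y(t_N)-c$ is square integrable, and its first two moments converge to those of $O$ as $z\to-\infty$.

By It\^o's formula, $(Y^+)^2-\int_0^\cdot1_{\{Y(t)>0\}}\diff t$ is a martingale. Stop it at $t_{N\wedge n}$ and let $n\to\infty$, using $(Y(t_{N\wedge n})^+)^2\le c^2+Y(t_N)^2$. This gives $G_c(z)=\E\,Y(t_N)^2$, and the claim follows.
\end{proof}

The limit in Lemma \ref{lem:G} is smallest at $c=-\rho$, where
\[
\rho:=\E O=\frac{\E H^2}{2\,\E H}.
\]
Our candidate barrier is therefore $a-\rho\sigma\sqrt h$. For exponential $\xi$, the variable $O$ is exponential and $\rho=1/\sqrt2$. For $\xi\equiv1$, $\rho\approx0.5826$ is the constant of Chernoff and Siegmund \cite{Che,Sie79}.

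\section{Verification of the expansion}\label{sec:verif}
We can now state the main result. Assumptions \ref{A1}--\ref{A3} are in force, and $J$ and $\ell$ are given by \eqref{Jl}. Since $f(a)=q\,\p(\Theta=0)$, the theorem contains \eqref{intro}.

\begin{theorem}\label{main}
For every $x\ge0$,
\[
\lim_{h\downarrow0}\frac{v(x)-v_h(x)}{h}=J(x)+\frac{\E\xi^2}{4}\,f(a)\,\ell(x).
\]
The last term is positive if and only if $\sigma>0$. In that case
\[
a_h=a-\rho\sigma\sqrt h+o(\sqrt h),
\]
and the periodic barrier $a-\rho\sigma\sqrt h$ attains $v_h(x)$ up to $o(h)$.
\end{theorem}

If $\sigma=0$ and there are no positive jumps, the limit is $0$ for $x\le a$. For the classical risk model we can give the next term. The proof is in Appendix \ref{app:B}.

\begin{theorem}\label{CL}
Let $X$ be a drift $d>0$ minus a compound Poisson process whose L\'evy measure has a continuous density $\varpi$ on $[0,\infty)$. Suppose also that $\E\xi^3<\infty$. Then $\kappa:=\beta\,\E[\varpi(a-Z(\ee));M\le a]$ is positive, and for $0\le x\le a$,
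\[
v(x)-v_h(x)=\frac{\kappa d}{2}\Big(\frac{\E\xi^3}{3}-\frac{(\E\xi^2)^2}{4}\Big)\ell(x)\,h^2+o(h^2),\qquad a_h=a-\frac{d\,\E\xi^2}{2}\,h+o(h).
\]
\end{theorem}

\begin{remark}
For $x\le a$, the limit in Theorem \ref{main} depends on the dates only through the factor $\E\xi^2$. This factor is $1$ for fixed periods, $1+1/n$ for Erlang$(n)$ spacings, and $2$ for Poisson dates. The bracket in Theorem \ref{CL} is $\Var V_\infty$, which is $1/12$ for fixed periods and $1$ for Poisson dates. As $V_\infty$ has a density bounded by $1$, its variance is at least $1/12$. So equal spacing minimises the leading term in both theorems.
\end{remark}

We prove Theorem \ref{main} through three lemmas. The first is a pathwise lower bound for the cost of jump passages.

\begin{lemma}\label{lem:low}
Let $b_h\ge0$ be arbitrary. Let $\cJ_h\subset\cJ$ be sets that do not depend on the dates, with $1_{\cJ_h}\to1_{\cJ}$ a.e. Then, for the strategies $\pi^{h,b_h}$,
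\[
\liminf_{h\downarrow0}\frac1h\int_{\cJ_h}\Psi\,\diff\Q\ge J(x).
\]
\end{lemma}
\begin{proof}
Consider a jump passage, and let $S<a$ be the supremum in Lemma \ref{lem:pass}(i), with $S:=0$ if $\theta=0$. If the level is paid in this cycle before $\theta$, then $\Psi\ge e^{-q\theta}D(S)$. Otherwise it is retained until the next date. Thus
\[
\Psi\ge\underline\Psi:=\min\Big\{e^{-q\theta}D(S),\ \int_\theta^{(\theta+W_h(\theta))\wedge\tau_n}e^{-qt}f(X^y(t))\,\diff t\Big\}.
\]
Here $D(S)>0$ and $\tau_n>\theta$ do not depend on $h$, and $f(X^y(t))\to f(X^y(\theta))$ as $t\downarrow\theta$. By Lemma \ref{lem:V},
\begin{equation}\label{ptwise}
h^{-1}e^{q\theta}\,\E[\underline\Psi\mid X]-f(X^y(\theta))\,m_h(\theta)\longrightarrow0
\end{equation}
boundedly. As $\mu$ is finite, dominated convergence and Lemma \ref{lem:pass}(iii) finish the proof.
\end{proof}

\begin{lemma}\label{lem:up}
If $\sigma=0$, then $\limsup_{h\downarrow0}(v(x)-v_h(x))/h\le J(x)$.
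\end{lemma}
\begin{proof}
Fix $\varepsilon\in(0,a)$ and put $\delta:=D(a-\varepsilon)$. We use the barriers
\[
B_i:=\max\{U^*(T_i),\,a-\varepsilon\}.
\]
In each cycle, the level is then paid at most once, namely at the first date in $(\theta,\tau_n)$ at which $X^y>a-\varepsilon$. No cost arises before $\theta$.

Let $T:=\theta+W_h(\theta)$. The payment, if there is one, costs at most $e^{-qT}(D(X^y(T))\wedge\delta)1_{\{T<\tau_n\}}$. Indeed, either it takes place at $T$ and $D(X^y(T))\le\delta$, or it takes place later, costs at most $e^{-qT}\delta$, and $D(X^y(T))\ge\delta$. A running cost after $T$ arises only if $X^y(T)\le a-\varepsilon$. By Lemma \ref{lem:time} with $b_h=a-\varepsilon$, its conditional expectation is then at most $Che^{-qT}$. Conditioning on $X$ up to $\theta$, we obtain
\[
v(x)-v_h(x)\le\int\Big(\E\big[A^\delta_{z}(W_h(t))\big]\Big|_{z=X^y(\theta),\,t=\theta}+Ch\sup_{t\ge0}\p\big(X(W_h(t))\le-\varepsilon\big)\Big)\diff\mu .
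\]
By Lemma \ref{lem:V}, the supremum tends to $0$. By Lemmas \ref{lem:A} and \ref{lem:V}, the first term divided by $h$ is at most $(f(X^y(\theta))+\omega(\delta))\,m_h(\theta)$, plus a bounded error that tends to $0$ pointwise. Lemma \ref{lem:pass} now gives
\[
\limsup_{h\downarrow0}\frac{v(x)-v_h(x)}h\le J(x)+Cf(a)\ell(x)+C\omega(\delta),
\]
where $C$ does not depend on $\varepsilon$, and $f(a)\ell(x)=0$. Finally let $\varepsilon\downarrow0$, so that $\delta\to0$ by Proposition \ref{prop:D}(iii).
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $\sigma>0$ and $s:=\sigma\sqrt h$. Let $b_h=a+c_hs\ge0$, where $c_h\to c\in[-\infty,\infty]$ along a sequence $h\downarrow0$. Then
\[
\liminf\frac{v(x)-v_{\pi^{h,b_h}}(x)}h\ge J(x)+f(a)\,\ell(x)\,\E(c+O)^2 .
\]
If $c_h\equiv c\in(-\infty,0]$, the limit exists and equals the right side.
\end{lemma}
\begin{proof}
We refer to the case $c_h\equiv c\in(-\infty,0]$ as case $(\ast)$.

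\emph{Step (i): a uniform bound.} We claim that in case $(\ast)$, given the past at a date $T$ in a cycle, the part of $\Psi$ incurred from $T$ on has expectation at most $Che^{-qT}$.

The running cost accrues only between $\theta\vee T$ and the first later date at which $X^y>b_h$. Lemma \ref{lem:time} applies to it, because $\p(X(t)>0)\to1/2$ as $t\downarrow0$. Each payment costs at most $D(b_h)\le Ch$, by Lemma \ref{lem:quad}. After a payment, another one in the same cycle requires $X^y$ to fall from above $b_h$ to below $0$ without exceeding $a$. The conditional probability of this tends to $0$, since $0$ is regular for $(0,\infty)$. The claim follows.

\emph{Step (ii): starting near the barrier.} Let $c>-\infty$. Suppose that at a date, taken as time $0$, the level is retained, $\theta$ is still to come, and $X^y=a+sz$. Let $\Gamma_h(z)$ be the expected cost until the end of the cycle. We claim that if $z_h\to z<c\wedge0$, then
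\begin{equation}\label{local}
\liminf\Gamma_h(z_h)/h\ge f(a)G_c(z),\qquad\text{with convergence in case }(\ast).
\end{equation}
Fix $j$, and consider the cost incurred up to the first payment or the $j$-th date, whichever comes first. With probability tending to one, $X^y$ stays positive during this time. By (F3), $(X^y(h\,\cdot)-a)/s$ converges in law to $Y=z+B$, and $Y(t_i)\ne c$ a.s. Also $f(a+sw)\to f(a)1_{\{w>0\}}$ for $w\neq0$, and $D(a+sw)/h\to f(a)(w^-)^2$ locally uniformly by Lemma \ref{lem:quad}. So this cost, divided by $h$, converges in law to
\[
f(a)\Big(\int_0^{t_{N\wedge j}}1_{\{Y(t)>0\}}\diff t+\big(Y(t_N)^-\big)^21_{\{N\le j\}}\Big).
\]
Fatou's lemma and $j\to\infty$ give the lower bound. In case $(\ast)$ the rescaled cost is at most $qt_j+C$, so its expectation converges. By Step (i) and its proof, the remaining cost has expectation at most $Ch(\p(N>j)+o(1))$. Letting $j\to\infty$ proves \eqref{local}.

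\emph{Step (iii): approaching the barrier.} Fix $K>0$, with $K>2|c|$ if $c$ is finite. Let $\eta\le\theta$ be the first time in the cycle at which $X^y$ passes above $a-Ks$, and put $\diff\mu_h:=e^{-q\eta}\diff\Q$. Split $\{\eta<\infty\}$ into
\[
\cK_h:=\{X^y(\eta)=a-Ks\},\qquad\mathcal N_h:=\{a-Ks<X^y(\eta)\le a\},\qquad\cJ_h:=\{X^y(\eta)>a\}.
\]
On $\cJ_h$ we have $\eta=\theta$, and $1_{\cJ_h}\to1_{\cJ}$ a.e.\ by Lemma \ref{lem:pass}(i). For each $y$ and $n$, the strong Markov property gives
\[
\E_xe^{-q\theta}\le\E_xe^{-q\eta}\le\E_xe^{-q\theta}\big/\E e^{-q\tau^+_{Ks}},
\]
and the denominator tends to $1$. Hence the total mass of $\mu_h$ tends to that of $\mu$. Next, apply the strong Markov property at $\tau_{n-1}$ and the continuity of $p$ in (F2). Dominated convergence, justified by the last display, gives $\mu_h(\cK_h)\to\mu(\cK)$. Therefore
\begin{equation}\label{masses}
\mu_h(\cK_h)\to\ell(x),\qquad\mu_h(\mathcal N_h)\to0.
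\end{equation}
On $\cK_h$, let $T:=\eta+W_h(\eta)$. Let $F$ be the event that $X^y$ stays in $[a-3Ks/2,\,a-Ks/2]$ during $[\eta,T]$. Condition on $X$ up to $\eta$. By Lemma \ref{lem:V} and (F3), uniformly in $\eta$,
\begin{equation}\label{F}
\E\big[(1+W_h(\eta)/h)1_{F^c}\big]\le\varepsilon_K+o(1),\qquad\text{where }\varepsilon_K\to0\text{ as }K\to\infty .
\end{equation}

\emph{Step (iv): the lower bound.} By Lemma \ref{lem:low}, the set $\cJ_h$ contributes at least $h(J(x)+o(1))$ to \eqref{lossQ}. It remains to consider the disjoint set $\cK_h$.

If $c>-\infty$, then on $F$ the level is retained throughout the cycle up to and including $T$, and $\theta>T$. So \eqref{local}--\eqref{F} give
\[
\liminf\frac1h\int_{\cK_h}\Psi\,\diff\Q\ge(1-\varepsilon_K)\,f(a)\,\ell(x)\inf_{z\le-K/2}G_c(z).
\]
If $c=-\infty$, then on $F$ the level is paid in this cycle no later than $T$, at a position not above $a-Ks/2$. By Lemma \ref{lem:quad}, the same bound holds with $K^2/4$ in place of the infimum. Let $K\to\infty$ and use Lemma \ref{lem:G}.

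\emph{Step (v): the upper bound in case $(\ast)$.} No cost arises before $\eta$. By Step (i) and \eqref{masses}, the set $\mathcal N_h$ contributes $o(h)$.

On $\cJ_h$, the running cost until the next date contributes at most $h(J(x)+o(1))$, by the argument for \eqref{ptwise}. If $X^y>a$ at that date, the cycle has no further cost. The opposite event has conditional probability tending to $0$ pointwise on $\cJ$. By Step (i) and dominated convergence, it contributes $o(h)$.

On $\cK_h$, we use \eqref{local} on $F$, and Step (i) with \eqref{F} on $F^c$. This gives
\[
\limsup\frac1h\int_{\cK_h}\Psi\,\diff\Q\le\ell(x)\Big(f(a)\sup_{z\le-K/2}G_c(z)+C\varepsilon_K\Big),
\]
with $C$ independent of $K$. Letting $K\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The statement about the sign of the last term is Lemma \ref{lem:pass}(ii). If $\sigma=0$, the lower bound follows from Theorem \ref{known}, \eqref{lossQ} and Lemma \ref{lem:low} with $b_h=a_h$. The upper bound is Lemma \ref{lem:up}.

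Let $\sigma>0$. Lemma \ref{lem:gauss} with $c_h\equiv-\rho$ shows that the loss of the barrier $a-\rho\sigma\sqrt h$ is
\[
h\big(J(x)+f(a)\ell(x)\Var O\big)+o(h),
\]
and this bounds $v(x)-v_h(x)$ from above. Now take any sequence $h\downarrow0$ along which $(a_h-a)/(\sigma\sqrt h)$ converges to some $c\in[-\infty,\infty]$. Along it, Lemma \ref{lem:gauss} gives
\[
\liminf\frac{v(x)-v_h(x)}h\ge J(x)+f(a)\ell(x)\big(\Var O+(c+\rho)^2\big).
\]
Since $f(a)\ell(x)>0$, we must have $c=-\rho$, and the two bounds agree. By Lemma \ref{lem:G}, $\Var O=\E\xi^2/4$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:quad}}\label{app:A}
By \eqref{Abound} with $x=a$ and $\delta=0$, we have $D(a-z)\,\p(X(t)<-z)\le e^{qt}-1$. Take $t=z^2$. By (F3) and the boundedness of $D$,
\begin{equation}\label{quadbound}
D(a-z)\le Cz^2,\qquad z>0 .
\end{equation}
Let $\lambda(\cdot):=\beta\,\p(Z(\ee)\in\cdot\,,M\le a)$. This measure is carried by $[0,a]$, has no atoms by (F1), and satisfies $\lambda((x,\infty))=D(x)$. Let $\widehat{\mathcal L}$ be the generator of $-X$. A function $\varphi\in C_c^\infty(0,\infty)$, extended by zero, is not affected by the reflection of $Z$ at $0$. So Dynkin's formula up to $\zeta$ and \eqref{occ} give
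\begin{equation}\label{dynkin}
\int\varphi\,\diff f=\int(\widehat{\mathcal L}\varphi-q\varphi)\,\diff\lambda .
\end{equation}
Fix $\phi\in C_c^\infty(\R)$, and apply \eqref{dynkin} to $\varphi_s(w):=\phi((w-a)/s)$ as $s\downarrow0$. The left side tends to $f(a)\phi(0)$. By \eqref{quadbound}, the drift and discount terms on the right are $O(s)$. The jump term is $\int I_s(z)\nu(\diff z)$, where
\[
I_s(z):=\int\big(\varphi_s(w-z)-\varphi_s(w)+z\varphi_s'(w)1_{\{|z|<1\}}\big)\lambda(\diff w).
\]
We have $|I_s(z)|\le C(z^2\wedge1)$. For $|z|\le s$, this follows from Taylor's formula and \eqref{quadbound}. For $|z|>s$, it follows by applying \eqref{quadbound} to the three terms separately. For fixed $z$ we have $I_s(z)\to0$, because $\lambda$ has no atoms. Hence the jump term tends to $0$.

By \eqref{quadbound}, the measures $\lambda_s(\cdot):=s^{-2}\lambda(a+s\,\cdot)$ are locally bounded. We have just shown that each vague limit point $\lambda_0$ solves $\frac12\sigma^2\lambda_0''=f(a)\delta_0$ in the sense of distributions. Since $\lambda_0$ vanishes on $(0,\infty)$, it equals $2\sigma^{-2}f(a)w^-\diff w$. Thus $D(a-s)/s^2=\lambda_s((-1,\infty))\to f(a)/\sigma^2$. \qed

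\section{Proof of Theorem \ref{CL}}\label{app:B}
We call the jumps of $X$ claims, and we keep the measure $\lambda$ of Appendix \ref{app:A}. For $x\le a$, almost all passages are creeping. Since $\diff L^*(t)=d\,1_{\{U^*(t)=a\}}\diff t$, the law of $\theta$ under $\mu$ has an integrable density, with total mass $\ell(x)>0$.

\emph{Step (i): local expansions.} We claim that $\kappa>0$ and that, as $z\downarrow0$,
\begin{equation}\label{CLexp}
f(a+z)\sim\kappa z,\qquad D(a-z)\sim\frac{\kappa z^2}{2d}.
\end{equation}
By Proposition \ref{prop:D}(iii), before $\zeta$ the process $Z$ jumps with positive probability to positions arbitrarily close to $a$. From there it may drift down to $0$. So $\varpi$ does not vanish identically on $(0,a)$, and $\lambda$ charges every open subinterval of $(0,a)$. Hence $\kappa=\int\varpi(a-w)\lambda(\diff w)>0$.

By Lemma \ref{lem:creep}, $f(a)=0$. Proposition \ref{prop:D}(ii) then gives
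\[
f(a+z)=\int\!\!\int_0^z\varpi(a-w+t)\,\diff t\,\lambda(\diff w)\sim\kappa z.
\]
Next, $Z$ is piecewise deterministic, so Dynkin's formula applies to $\varphi(w):=(w-a+z)^+1_{\{w\le a\}}$. This function vanishes at $0$ and at $Z(\zeta)$. With \eqref{occ} we obtain
\[
d\,D(a-z)+\big(q+\nu(\R)\big)\int\varphi\,\diff\lambda=\int\!\!\int_0^\infty\varphi(w+t)\varpi(t)\,\diff t\,\lambda(\diff w)\sim\frac{\kappa z^2}2.
\]
As $\int\varphi\,\diff\lambda\le zD(a-z)$, this proves \eqref{CLexp}.

\emph{Step (ii): the lower bound.} Let $b_h=a+c_hdh\ge0$, with $c_h\to c\in[-\infty,\infty]$ along a sequence. For $\mu$-a.e.\ passage there is $\varepsilon>0$ such that no claim occurs in $(\theta-\varepsilon,\theta+\varepsilon)$, and such that the supremum of $X^y$ over $[\tau_{n-1},\theta-\varepsilon]$ is less than $a$. This follows by the countability argument of Lemma \ref{lem:pass}(i).

Let $c$ be finite. For small $h$, the process $X^y$ first passes $b_h$ in this cycle at time $\theta+c_hh$. Put $V:=W_h(\theta+c_hh)/h$. For bounded $V$, the level is paid at the position $a+dh(c_h+V)$. By \eqref{CLexp}, uniformly for bounded $V$,
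\begin{equation}\label{CLcost}
\Psi=e^{-q\theta}\,\frac{\kappa d}{2}\,h^2\big((c+V)^2+o(1)\big).
\end{equation}
We truncate $V$, use dominated convergence, and apply Lemma \ref{lem:V}. The shift $c_hh$ is harmless, because translation is continuous in $L^1$. Removing the truncation gives
\begin{equation}\label{CLlow}
\liminf h^{-2}\big(v(x)-v_{\pi^{h,b_h}}(x)\big)\ge\frac{\kappa d}2\,\ell(x)\,\E(c+V_\infty)^2 .
\end{equation}
This also holds for infinite $c$, as we now check with a large fixed $K$. If $c=\infty$, the level is retained during $[\theta,\theta+Kh]$. If $c=-\infty$, then with conditional probability at least $1/2$ some date lies in $[\theta-Kh,\theta-Kh/2]$, and the level is paid at a position not above $a-Kdh/2$. In both cases \eqref{CLexp} gives a cost of at least a fixed multiple of $K^2h^2e^{-q\theta}$. Apply Fatou's lemma and let $K\to\infty$.

\emph{Step (iii): the upper bound.} Take $c_h\equiv c:=-\E V_\infty$. The bound in Step (i) of the proof of Lemma \ref{lem:gauss} now holds with $Ch^2$ in place of $Ch$. Indeed, $D(b_h)\le Ch^2$. Also $f(a+z)\le Cz$ and $X$ rises at speed at most $d$, so each attempt in the proof of Lemma \ref{lem:time} has expected cost at most $C\sup_t\E W_h(t)^2\le Ch^2$. An attempt succeeds if no claim occurs during it.

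Let $\eta$ be the first passage of $X^y$ above $b_h$ in the cycle. As in Step (iii) of that proof, $\int e^{-q\eta}\diff\Q$ stays bounded. The levels with $b_h<x-y\le a$ have Lebesgue measure $O(h)$, so their first cycles contribute $O(h^3)$. In all other cycles $X^y(\eta)=b_h$.

Put $V:=W_h(\eta)/h$, and let $F$ be the event that no claim occurs in $[\eta,\eta+h(V\vee|c|)]$. On $F$ we have $\eta=\theta+ch$, formula \eqref{CLcost} holds for bounded $V$, and $\Psi\le Ch^2(1+V^2)e^{-q\eta}$. Given $X$ up to $\eta$, the expected cost on $F^c$ is at most
\[
Ch^2e^{-q\eta}\,\E[(1+V^2)1_{F^c}]=o(h^2)e^{-q\eta},
\]
uniformly, because $V^2$ is uniformly integrable. Lemma \ref{lem:V} now yields
\[
\limsup_{h\downarrow0}h^{-2}\big(v(x)-v_h(x)\big)\le\frac{\kappa d}2\,\ell(x)\Var V_\infty .
\]
Compare this with \eqref{CLlow} for $b_h=a_h$, along subsequences. The two bounds must agree, and $(a_h-a)/(dh)\to-\E V_\infty$. Finally, $\E V_\infty=\E\xi^2/2$ and $\E V_\infty^2=\E\xi^3/3$. \qed

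\end{document}
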